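\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\DSum}{\mathsf{DSum}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\HD}{\textsf{HD}}
\newcommand{\HDness}{\textsf{HDness}}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\Subject}[1]{\medskip\noindent\textbf{#1.}}

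\begin{document}

\title[Flag Games and Memory]{Flag Games and the Memory of\\ History-Deterministic Quantitative Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantitative automaton is history-deterministic if an optimal run can be built online, by a strategy called a resolver. Boker and Lehtinen characterised this property for $\Sup$, $\LimSup$ and $\LimInf$ automata by the $2$-token game. Their decision procedure for $\LimInf$ automata is exponential in the number of weights, and so are their bounds on the memory of resolvers for all three classes.

We remove both exponential dependencies. Using a new variant of the $2$-token game, we show that deciding history-determinism of $\LimInf$ automata with $k$ weights is logspace-equivalent to solving parity games with $2k-1$ priorities. By the recent polynomial-time algorithms for parity games, the problem is therefore \PTime-complete.

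We then determine almost exactly the worst-case memory of resolvers for automata with $n$ states and any number of weights. $\Sup$ automata need no memory, $\LimSup$ automata need between $n-3$ and $n$ memory states, and $\LimInf$ automata need $2^n$, up to a polynomial factor. The first two bounds answer a question of Boker and Lehtinen. History-deterministic $\LimSup$ automata can moreover be determinised with $n^2$ states in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{History-determinism}
A nondeterministic quantitative automaton gives each word the best value of its runs on that word. It is \emph{history-deterministic} (\HD) if a best run can always be constructed letter by letter, with no knowledge of the letters to come \cite{HP06,Col09,BL21}. A strategy that does so is a \emph{resolver}. Such automata can replace deterministic ones in games, and resolvers correspond to solutions of the best-value synthesis problem \cite{FLW20,BL21}. There are thus two basic questions about any class of automata: how hard it is to decide whether a resolver exists (the \HDness{} problem), and how much memory a resolver needs.

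\subsection*{Many weights -- the remaining obstacle}
Boker and Lehtinen \cite{BL23} approached both questions through the $2$-token game of Bagnol and Kuperberg \cite{BK18}. In this game, Eve only has to match two runs that her opponent Adam builds online. They proved that it characterises history-determinism of $\Sup$, $\LimSup$ and $\LimInf$ automata.

For $\Sup$ and $\LimSup$ automata the game is a parity game of polynomial size, and parity games have very recently been shown to be solvable in polynomial time (see \cite{Exp26}). For a $\LimInf$ automaton with $k$ weights, however, the encoding of \cite[Theorem~5.11]{BL23} multiplies the arena by $3^k$, so the procedure stays exponential however fast parity games are solved.\footnote{Table~1 of \cite{BL23} lists the $\LimInf$ case as quasipolynomial. The theorem it refers to, like the abstract of that paper, gives an exponential bound.} A better encoding is unlikely to exist: on arbitrary arenas, games with this winning condition are \textsc{coNP}-hard (Proposition~\ref{prop:conp}).

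The memory bounds of \cite[Corollary~5.12]{BL23} are also exponential in $k$, for all three value functions. It is left open there whether polynomial memory suffices for $\Sup$ and $\LimSup$ automata.

\subsection*{Flag games -- a way around}
The difficulty with $\LimInf$ is to keep track of which of Adam's two runs is the better one. We hand this task to Adam. In the \emph{flag game} he may raise a flag in any round. His first run counts if he does so infinitely often, and his second run counts otherwise.

A single flag is too weak to select the better of two $\LimInf$ runs, so the game looks easier for Eve. However, a flag can test one run against one threshold. By composing $2k-2$ copies of a winning strategy, Eve can perform all these tests and win the full $2$-token game.

\subsection*{Our contribution}
In Section~\ref{sec:decide} we show that the flag game characterises history-determinism of $\LimInf$ automata. From it we obtain a parity game of size $O(k|\A|^3)$ that decides \HDness{} of an automaton $\A$. We also give a converse reduction. Thus, for both $\LimInf$ and $\LimSup$ automata, \HDness{} with $k$ weights is logspace-equivalent to solving parity games with $2k-1$ priorities, and it is \PTime-complete when $k$ is part of the input (Theorem~\ref{thm:main}). With a short argument for discounted sum, this places in \PTime{} every specific class in Table~1 of \cite{BL23}.

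In Section~\ref{sec:memory} we bound the memory of resolvers in terms of the number $n$ of states alone.
\begin{itemize}
\item \HD{} $\Sup$ automata are determinisable by pruning (Theorem~\ref{thm:sup}).
\item \HD{} $\LimSup$ automata have resolvers with memory $n$, and can be determinised with $n^2$ states in polynomial time (Theorem~\ref{thm:memory} and Proposition~\ref{prop:effective}).
\item \HD{} $\LimInf$ automata have resolvers with memory $n2^{n-1}$ (Theorem~\ref{thm:memory}).
\end{itemize}
The second memory bound is optimal up to an additive constant, and the third up to a polynomial factor. Table~\ref{tab} gives a summary.

Among these results, only the polynomial running times for $\LimInf$ and $\LimSup$ automata rely on the new parity game algorithms. With the algorithm of \cite{CJKLS17} they become quasipolynomial.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
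\begin{tabular}{c||c|c||c|c|c}
 & \multicolumn{2}{c||}{\HDness} & \multicolumn{3}{c}{Memory of resolvers}\\ \cline{2-6}
 & \cite{BL23} with \cite{Exp26} & Here & \cite{BL23} & Upper bound & Lower bound\\ \hline\hline
$\Sup$ & \PTime & -- & exp.\ in $k$ & $1$ & $1$\\ \hline
$\LimSup$ & \PTime & \PTime-c. & exp.\ in $k$ & $n$ & $n-3$\\ \hline
$\LimInf$ & exp.\ in $k$ & \PTime-c. & exp.\ in $n,k$ & $n2^{n-1}$ & $\frac1n\binom{n}{\lfloor n/2\rfloor}$
\end{tabular}
\medskip
\caption{Automata on infinite words with $n$ states and $k$ weights; ``c.'' stands for complete. The lower bounds hold already for $k=2$.}\label{tab}
\end{table}

\subsection*{Related work}
The $2$-token game characterises history-determinism of B\"uchi \cite{BK18}, coB\"uchi \cite{BKLS20} and, by the theorem of Lehtinen and Prakash \cite{LP25}, all parity automata. For parity automata \HDness{} is in \PTime{} when the index is fixed \cite{LP25}, and \textsc{NP}-hard otherwise \cite{Pra24}. Composing a token strategy with itself is the idea by which two tokens are shown to be as good as many \cite{BK18}; it is applied to lookahead in \cite{AJP24}. Flags resemble the jokers of Kuperberg and Skrzypczak \cite{KS15}, except that Adam loses if he plays infinitely many jokers.

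The case of two weights is well understood. \HD{} B\"uchi automata can be determinised with $n^2$ states \cite{KS15} in polynomial time \cite{AJP24,AKL24}, and some increase in size is unavoidable \cite{CPT26}. \HD{} coB\"uchi automata can be exponentially more succinct than deterministic ones \cite{KS15}.

Our memory bounds build on these works. The removal of one weight adapts the rank and covering arguments of \cite{KS15,AJP24,LP25} and a pumping argument of \cite{KS15,AK22}. Iterating it gives a quantitative counterpart of the layered automata of Casares, L\"oding and Walukiewicz \cite{CLW26}. Using a complement automaton as memory goes back to \cite{BKKS13}, and linear-size complements of \HD{} B\"uchi automata are given in \cite{AKL24}. A direct iteration of the two-weight arguments costs one memory token per weight. Our point is that all the layers together fit into a single automaton with $n$ states.

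\section{Preliminaries}

\Subject{Words}
We write $[i..j]$ for $\{i,\dots,j\}$. For a function $f$ on $\Sigma^\omega$ and a word $u\in\Sigma^*$, the \emph{residual} $u^{-1}f$ maps $w$ to $f(uw)$.

\Subject{Quantitative automata}
An \emph{automaton} $\A=(\Sigma,Q,\iota,\delta)$ has a finite alphabet, a finite set of states, an initial state, and a finite set of transitions $q\xrightarrow{a:x}q'$, each with a letter $a$ and a rational weight $x$. Automata are \emph{total}: every state has a transition on every letter. We put $|\A|=|\delta|$, and write $\A^q$ for $\A$ with initial state $q$.

In a $\Val$ automaton, the value $\Val(\rho)$ of a run $\rho$ is obtained by applying $\Val$ to its sequence of weights. The value $\A(w)$ of a word is the supremum of the values of the runs on $w$. Two automata are \emph{equivalent} if they give every word the same value.

\Subject{Value functions}
We consider $\Sup$, $\LimSup$ and $\LimInf$ on infinite sequences. They return, respectively, the largest weight, the largest weight seen infinitely often, and the least weight seen infinitely often. Only the order of the weights matters, so we assume that they lie in $[1..k]$. B\"uchi and coB\"uchi automata are the $\LimSup$ and $\LimInf$ automata with $k=2$. In Proposition~\ref{prop:dsum} we also consider $\DSum(x_0x_1\cdots)=\sum_i\lambda^ix_i$, for a rational $\lambda\in(0,1)$ and arbitrary rational weights.

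\Subject{Games}
In a \emph{parity game}, Eve and Adam build an infinite path in a finite graph without dead ends, whose moves carry priorities. Eve wins if the largest priority seen infinitely often is even. From each position one of the players wins, and each player has a single positional strategy that wins from all of that player's winning positions \cite{EJ91}. The next result is taken from a recent preprint, which builds on a polynomial-time algorithm of OpenAI for mean-payoff games.

\begin{thm}[\cite{Exp26}]\label{thm:parity}
The winning regions of a parity game, and positional winning strategies on them, can be computed in polynomial time.
\end{thm}

Comparing two sequences $x,y\in[1..k]^\omega$ is a parity condition with priorities in $[2..2k]$:
\begin{align}
\LimSup(x)\ge\LimSup(y)&\iff \limsup_i\ \max(2x_i,\,2y_i-1)\text{ is even},\label{eq:sup}\\
\LimInf(x)\ge\LimInf(y)&\iff \limsup_i\ \bigl(2k+2-\min(2x_i+1,\,2y_i)\bigr)\text{ is even}.\label{eq:inf}
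\end{align}
When a game proceeds in rounds, we put the priority of a round on its last move, and priority $2$ on its other moves.

\Subject{History-determinism}
In each round of the \emph{letter game} on $\A$, Adam chooses a letter and Eve extends her run by a transition on it. She wins if the value of her run is $\A(w)$, where $w$ is the word played. A winning strategy is a \emph{resolver}, and $\A$ is \HD{} if it has one.

A resolver has \emph{memory $m$} if it is given by a set of $m$ memory states, an initial one, and a map from the current state, memory state and letter to a transition and a new memory state. Its product with $\A$ is a deterministic automaton with $m|Q|$ states that is equivalent to $\A$. If $m=1$, then $\A$ is \emph{determinisable by pruning}.

\section{Token Games and Flag Games}

\begin{defi}[Token games \cite{BK18,BL23}]
The game $G_2(q;p_1,p_2)$ on a $\Val$ automaton $\A$ starts with Eve's token in $q$ and Adam's two tokens in $p_1$ and $p_2$. In each round:
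\begin{itemize}
\item Adam chooses a letter,
\item Eve moves her token along a transition on this letter, and then
\item Adam does the same with each of his tokens.
\end{itemize}
Eve wins if her run $\pi$ and Adam's runs $\pi_1,\pi_2$ satisfy $\Val(\pi)\ge\max(\Val(\pi_1),\Val(\pi_2))$. The game $G_1(q;p)$ is defined likewise, with one token for Adam. We write $G_2(\A)$ for $G_2(\iota;\iota,\iota)$.
\end{defi}

\begin{thm}[{\cite[Theorem 5.6]{BL23}}]\label{thm:BL}
A $\LimSup$ or $\LimInf$ automaton $\A$ is \HD{} exactly when Eve wins $G_2(\A)$.
\end{thm}

Since $\LimSup$ commutes with the pointwise maximum, \eqref{eq:sup} turns $G_2$ on a $\LimSup$ automaton into a parity game on the same arena. For $\LimInf$ the winning condition is harder, as a reduction in the style of \cite{CHP07} shows.

\begin{prop}\label{prop:conp}
Consider games on finite graphs whose moves carry triples of weights, so that a play yields three sequences $x,y,y'$. It is \textsc{coNP}-hard to decide whether Eve can ensure $\LimInf(x)\ge\max(\LimInf(y),\LimInf(y'))$.
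\end{prop}

\begin{proof}
Take a CNF formula over the variables $1,\dots,m$. In each round Eve chooses a clause, with weights $(m+1,m+1,m+1)$, and Adam chooses a literal in it. A literal of variable $i$ has weights $(i,i+1,i)$ if it is positive, and $(i,i,i+1)$ if it is negative. Eve wins a play exactly when the least variable chosen infinitely often is chosen infinitely often with each sign.

If the formula has a satisfying assignment, Adam wins by choosing literals that are true in it. Otherwise, Eve maintains an assignment, chooses a clause that is false in it, and flips the variable of Adam's literal. The signs of each variable then alternate, and she wins.
\end{proof}

We therefore change the game, so that only one of Adam's runs counts.

\begin{defi}[Flag game]
The \emph{flag game} $F(\A)$ is played like $G_2(\A)$, except that at the end of each round Adam also decides whether to \emph{flag} that round. His \emph{payoff} is $\Val(\pi_1)$ if infinitely many rounds are flagged, and $\Val(\pi_2)$ otherwise. Eve wins if $\Val(\pi)$ is at least his payoff.
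\end{defi}

\section{Deciding History-Determinism via Flag Games}\label{sec:decide}

We first show that $F(\A)$ and $G_2(\A)$ have the same winner on a $\LimInf$ automaton. We then find a small parity game whose winning condition lies between theirs.

\subsection{The flag game characterises \HDness{} of $\LimInf$ automata}

\begin{thm}\label{thm:flag}
A $\LimInf$ automaton $\A$ is \HD{} if and only if Eve wins $F(\A)$.
\end{thm}

\begin{proof}
A resolver wins $F(\A)$. Conversely, fix a winning strategy of Eve in $F(\A)$. By Theorem~\ref{thm:BL}, it suffices to construct one in $G_2(\A)$.

For runs $\rho_1,\rho_2$ on a word $w$ and a set $R$ of rounds, let $\Phi(\rho_1,\rho_2,R)$ be the run that the strategy builds when Adam plays $w,\rho_1,\rho_2$ and flags the rounds in $R$. Its value is at least that of $\rho_1$ if $R$ is infinite, and at least that of $\rho_2$ if $R$ is finite. Its transition in round $i$ depends only on the letters up to round $i$, and on $\rho_1,\rho_2,R$ strictly before round $i$.

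Let $\pi_1,\pi_2$ be Adam's runs in $G_2(\A)$, and let $R_j^x$ be the set of rounds in which $\pi_j$ takes a weight below $x$. Then $R_j^x$ is finite if and only if $\LimInf(\pi_j)\ge x$. We may assume $k\ge2$. Define
\[
\tau_1=\pi_1,\qquad
\tau_x=\Phi\bigl(\Phi(\tau_{x-1},\pi_2,R_2^x),\ \pi_1,\ R_1^x\bigr)\quad\text{for }x\in[2..k].
\]
By induction, for $x\ge2$ the transition of $\tau_x$ in round $i$ depends only on the letters up to round $i$ and on Adam's transitions before round $i$. Hence Eve can move her token along $\tau_k$.

Let $M=\max(\LimInf(\pi_1),\LimInf(\pi_2))$. We show by induction that $\LimInf(\tau_x)\ge\min(x,M)$. This is trivial for $x=1$. For $x\ge2$ there are three cases.
\begin{itemize}
\item If $R_1^x$ is finite, then $\LimInf(\tau_x)\ge\LimInf(\pi_1)\ge x$.
\item If $R_1^x$ is infinite and $R_2^x$ is finite, then $\LimInf(\tau_x)\ge\LimInf(\pi_2)\ge x$.
\item If both are infinite, then $M\le x-1$, and $\LimInf(\tau_x)\ge\LimInf(\tau_{x-1})\ge M$.
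\end{itemize}
For $x=k$ we get $\LimInf(\tau_k)\ge M$, so Eve wins $G_2(\A)$.
\end{proof}

\subsection{Solving the flag game and deciding \HDness}

\begin{lem}\label{lem:upper}
From a $\LimInf$ automaton $\A$ with weights in $[1..k]$, one can construct in logarithmic space a parity game of size $O(k|\A|^3)$, with priorities in $[2..2k]$, that Eve wins if and only if $\A$ is \HD.
\end{lem}

\begin{proof}
Consider a play of $F(\A)$. Let $x_i,y_i,y'_i$ be the weights taken in round $i$ by Eve's token and by Adam's first and second tokens. Divide the rounds into \emph{blocks}, by ending a block with each flagged round. Let $m_i$ be the least $y_j$ over the rounds $j\le i$ in the block of $i$. Define Adam's \emph{score} by
\[
z_i=\begin{cases} m_i&\text{if round $i$ is flagged,}\\ \max(m_i,y'_i)&\text{otherwise.}\end{cases}
\]
Suppose that infinitely many rounds are flagged. Then $z$ and $y$ have the same minimum on each block, so $\LimInf(z)=\LimInf(y)$. Otherwise, $m_i$ stabilises to some $m\le\LimInf(y)$, and $\LimInf(z)=\max(m,\LimInf(y'))$. In both cases,
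\[
\text{Adam's payoff in }F(\A)\ \le\ \LimInf(z)\ \le\ \max(\LimInf(y),\LimInf(y')).
\]

Let $F'(\A)$ be the game with the same moves as $F(\A)$, in which Eve wins if $\LimInf(x)\ge\LimInf(z)$. By the second inequality, a resolver wins $F'(\A)$. By the first, a winning strategy of Eve in $F'(\A)$ wins $F(\A)$, and then $\A$ is \HD{} by Theorem~\ref{thm:flag}.

A position of $F'(\A)$ records the states of the three tokens and the running minimum of the block, which is reset to $k$ when a block starts. Within a round it also records the letter, and then Eve's transition. This gives $O(k|\A|^3)$ positions and moves. The last move of round $i$ determines $x_i$ and $z_i$, so \eqref{eq:inf} provides the priorities.
\end{proof}

For the converse, we use the familiar device of letting Adam confirm Eve's choices with his letters (compare \cite{KS15,Pra24}).

\begin{lem}\label{lem:lower}
Let $\Val$ be $\LimSup$ or $\LimInf$. From a parity game with priorities in $[2..2k]$, one can construct in logarithmic space a $\Val$ automaton with weights in $[1..k]$ that is \HD{} if and only if Eve wins the game.
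\end{lem}

\begin{proof}
Add a new initial position $v_0$ of Eve, with two parallel moves of priority $2$ to the old one. For a move $e$ of priority $d$, put $c(e)=d$ if $\Val=\LimSup$, and $c(e)=2k+2-d$ if $\Val=\LimInf$. Eve wins a play $e_0e_1\cdots$ if and only if $\Val((c(e_i))_i)$ is even, that is, if and only if
\[
\Val\bigl((\lfloor c(e_i)/2\rfloor)_i\bigr)=\Val\bigl((\lceil c(e_i)/2\rceil)_i\bigr).
\]

The \emph{offers} at a position of Eve are the singletons $\{e\}$, for the moves $e$ from it. The only offer at a position of Adam is the set of all moves from it. The letters of our automaton $\A$ are the moves. Its states are the offers, an initial state $\iota$ and a sink $\star$. On a letter $e$ it has the transitions
\begin{itemize}
\item $\iota\xrightarrow{e:1}X$, for each offer $X$ at $v_0$;
\item $X\xrightarrow{e:\lfloor c(e)/2\rfloor}Y$, if $e\in X$ and $Y$ is an offer at the target of $e$;
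\item $X\xrightarrow{e:1}\star$, if $e\notin X$; and
\item $\star\xrightarrow{e:\lceil c(e)/2\rceil}\star$.
\end{itemize}
The two offers at $v_0$ are disjoint, so every word $w=w_0w_1\cdots$ has a run that reaches $\star$. Hence $\A(w)=\Val((\lceil c(w_i)/2\rceil)_i)$, and all runs that reach $\star$ are optimal. If a run avoids $\star$, then $w_1w_2\cdots$ is a play, and the run is optimal exactly when Eve wins this play.

If Eve has a winning strategy in the parity game, then offering the moves it prescribes is a resolver. If Adam has one, he follows it at his positions and accepts Eve's offers at hers. Her run then avoids $\star$ and is not optimal.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:main}
The following problems reduce to each other in logarithmic space, by reductions that preserve $k$:
\begin{enumerate}
\item \HDness{} of $\LimInf$ automata with weights in $[1..k]$;
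\item \HDness{} of $\LimSup$ automata with weights in $[1..k]$;
\item deciding whether Eve wins a parity game with priorities in $[2..2k]$.
\end{enumerate}
In particular, \HDness{} of $\LimInf$ and of $\LimSup$ automata, with arbitrarily many weights, is \PTime-complete.
\end{thm}

\begin{proof}
Lemma~\ref{lem:upper} reduces (1) to (3). Theorem~\ref{thm:BL} and \eqref{eq:sup} reduce (2) to (3), as in \cite[Theorem~5.10]{BL23}. Lemma~\ref{lem:lower} reduces (3) to (1) and to (2). Problem (3) is in \PTime{} by Theorem~\ref{thm:parity}. It is \PTime-hard already for $k=2$, as it then includes reachability games \cite{Imm81}.
\end{proof}

The only other class for which \cite{BL23} gives an algorithm outside \PTime{} is that of $\DSum$ automata, by a reduction to discounted games. Polynomial-time algorithms for such games have also appeared recently \cite{LXF26}. For completeness, we note that linear programming already suffices here. The proof uses the fact that \HD{} automata behave well on random input, as in \cite{KMBK14}. On finite words, a resolver must be optimal on every finite word.

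\begin{prop}\label{prop:dsum}
\HDness{} of $\DSum$ automata on finite or infinite words is in \PTime.
\end{prop}

\begin{proof}
Consider infinite words, with letters drawn independently and uniformly. The letter game becomes a discounted Markov decision process. Linear programming gives an optimal positional policy \cite{Put94}, that is, a deterministic pruning $\D$ of $\A$.

If $\D$ is equivalent to $\A$, then $\A$ is \HD. Conversely, a resolver is a policy with expected value $\mathbb E[\A(w)]$, so if one exists then $\mathbb E[\D(w)]\ge\mathbb E[\A(w)]$. The function $\A-\D$ is nonnegative and continuous, and every cylinder has positive probability, so $\D$ is equivalent to $\A$. Finally, equivalence holds exactly when no path of $\A\times\D$ from the initial pair has a positive discounted sum of weight differences. This is another linear program.

For finite words, add a letter that leads from every state to a new sink, with all new weights $0$. By continuity, the result is \HD{} on infinite words if and only if $\A$ is \HD{} on finite words.
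\end{proof}

\section{Bounding the Memory of Resolvers}\label{sec:memory}

We treat $\Sup$ automata directly, in Section~\ref{sec:sup}. For $\LimSup$ and $\LimInf$ automata, we show in Section~\ref{sec:peel} how to remove one weight without adding states. In Section~\ref{sec:layers} we iterate this and assemble the resulting layers into a resolver. Section~\ref{sec:lower} gives the lower bounds.

\subsection{$\Sup$ automata}\label{sec:sup}

It may seem that Eve has to remember the largest weight she has seen. In fact, in each state she can play as if she had only seen the least weight that makes this state winning for her.

\begin{thm}\label{thm:sup}
Every \HD{} $\Sup$ automaton $\A$ is determinisable by pruning.
\end{thm}

\begin{proof}
For a state $q$, let $h(q)\in[1..k]$ be least such that Eve has a strategy from $q$ whose run $\rho$ on each word $w$ satisfies $\max(h(q),\Sup(\rho))\ge\A^q(w)$. Call such a strategy a \emph{witness} for $q$. As $\A$ is \HD, we have $h(\iota)=1$. Call a transition $q\xrightarrow{a:y}q'$ \emph{good} if
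\[
h(q')\le\max(h(q),y)\qquad\text{and}\qquad \A^q(av)\le\max(h(q),y,\A^{q'}(v))\ \text{ for all }v.
\]
The first move of a witness for $q$ is good. Indeed, its continuation $\rho'$ on $v$ satisfies
\[
\max(h(q),y,\Sup(\rho'))\ge\A^q(av)\ge\A^{q'}(v)\ge\Sup(\rho').
\]
So every state has a good transition on every letter.

For a weight $z$, let $Q_z$ be the set of states $q$ with $\min_w\A^q(w)=z>h(q)$. These sets are disjoint. A witness for $q\in Q_z$ attains $\A^q(w)\ge z$ on every word $w$. Suppose that it has read $u$, has reached $p$, and has seen only weights below $z$. Then its continuation on any $v$ has value $\A^q(uv)\ge\A^p(v)$. This continuation is thus a witness for $p$, and its first move is good.

Hence, from every state of $Q_z$, Eve can force a weight of at least $z$ using only good transitions. This is a reachability game, so she has a positional strategy $s_z$ that does so from all of $Q_z$. Prune $\A$ by following $s_z$ in the states of $Q_z$, for each $z$, and by choosing arbitrary good transitions elsewhere.

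Let $q_0,q_1,\dots$ be the states of the resulting run on a word $w$, and let $M$ be its value. Suppose that $z=\A(w)>M$. Write $w=u_iv_i$ with $|u_i|=i$. Since all the transitions taken are good, induction gives
\[
h(q_i)\le M\qquad\text{and}\qquad\A(u_iv)\le\max(M,\A^{q_i}(v))\ \text{ for all }v.
\]
For large $i$, some run on $u_i$ sees $z$. Then $\A(u_iv)\ge z$, and hence $\A^{q_i}(v)\ge z$, for all $v$. Also $\A^{q_i}(v_i)\le\A(w)=z$. So $q_i\in Q_z$ for all large $i$. The run then follows $s_z$ forever and sees a weight of at least $z$, a contradiction.
\end{proof}

\subsection{Removing one weight}\label{sec:peel}

We handle $\LimSup$ and $\LimInf$ automata together. In a $\LimInf$ automaton, replace each weight $x$ by $k+1-x$. From here to the end of Section~\ref{sec:layers}, the value of a run is always its $\LimSup$, and the value of a word is the \emph{best} value of its runs. Best means largest for $\LimSup$ automata (the \emph{max case}), and least for $\LimInf$ automata (the \emph{min case}).

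\begin{defi}[Systems]
For $x\in[0..k]$, an \emph{$x$-system} is a total automaton without an initial state, whose states are a set $P$ and a sink $\top\notin P$. Transitions into $\top$ have the weight $k+1$, which we write as $\infty$. All other transitions are called \emph{inner} and have weights in $[1..x]$.

The \emph{function} $f_q$ of a state $q$ maps $w$ to the best value of a run from $q$ on $w$. A strategy in the letter game from $q$ is \emph{optimal} if it attains $f_q(w)$ on every $w$, and $q$ is \HD{} if it has an optimal strategy. The system is \emph{clean} if
\begin{itemize}
\item every state is \HD,
\item $f_{q'}=a^{-1}f_q$ for every transition from $q$ to $q'$ on $a$, and
\item $f_q\not\equiv\infty$ for every $q\in P$.
\end{itemize}
\end{defi}

In a clean system, a run from $q$ on a finite word $u$ ends in $\top$ exactly when $u^{-1}f_q\equiv\infty$. Hence runs on the same word, from states with the same function, reach $\top$ simultaneously or not at all.

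A \emph{congruence} of a clean system is an equivalence $\sim$ on $P$ such that equivalent states have the same function, and inner transitions on the same letter from equivalent states lead to equivalent states. For a class $t$, we write $t\cdot a$ for the class of the $a$-successors of its states. It is undefined if these successors are $\top$. We extend the notation to finite words, and say that $t$ \emph{survives} $w$ if $t\cdot u$ is defined for all prefixes $u$ of $w$. The class $[q]$ thus survives $w$ if and only if $f_q(w)<\infty$.

Clean systems are obtained as follows. In any system, call $H\subseteq P$ \emph{closed} if
\begin{itemize}
\item every $q\in H$ is \HD{} and has $f_q\not\equiv\infty$, and
\item whenever $q\in H$ has an \HD{} $a$-successor $q'$ with $f_{q'}=a^{-1}f_q\not\equiv\infty$, we have $q'\in H$.
\end{itemize}

\begin{lem}\label{lem:clean}
Let $H$ be closed in an $x$-system $\E$. There is a clean $x$-system $\E[H]$ on $H\cup\{\top\}$, whose inner transitions are transitions of $\E$, and in which every state has the same function as in $\E$.
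\end{lem}

\begin{proof}
Let $q\in H$ and $a\in\Sigma$. If $a^{-1}f_q\equiv\infty$, the only $a$-transition from $q$ goes to $\top$. Otherwise, we keep the $a$-transitions to states $q'\in H$ with $f_{q'}=a^{-1}f_q$.

Suppose that an optimal strategy from $q$ in $\E$ reaches $q'$ on a word $u$. Its continuation attains $u^{-1}f_q$. No run from $q'$ does better, since it extends to a run from $q$ of the same value. So $q'$ is \HD{} and $f_{q'}=u^{-1}f_q$. The strategy can therefore be followed in $\E[H]$ until the residual becomes constantly $\infty$, at which point Eve moves to $\top$. This shows that $\E[H]$ is total, and that Eve still attains $f_q$ in it.

Conversely, a run of $\E[H]$ from $q$ on $w$ either is a run of $\E$, or has value $\infty=f_q(w)$. So the functions are unchanged, and $\E[H]$ is clean.
\end{proof}

Let $\N$ be a clean $x$-system, with $x\ge1$. We write $\Cut(\N)$ for the $(x-1)$-system obtained by redirecting all transitions of weight $x$ to $\top$, with weight $\infty$. We denote the functions of $\N$ by $f_q$ and those of $\Cut(\N)$ by $g_q$, and put
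\[
\Safe(q)=\{w\mid g_q(w)<\infty\}.
\]
A state $p\in P$ is \emph{faithful} if it is \HD{} in $\Cut(\N)$, and $g_p$ agrees with $f_p$ on $\Safe(p)$. The next lemma provides enough faithful states.

\begin{lem}\label{lem:peel}
Let $\E$ be a clean $x$-system, with $x\ge1$, and let $\sim$ be a congruence of it. By deleting inner transitions and raising weights to $x$, one can obtain a clean $x$-system $\N$, with the same states and functions, such that every $q\in P$ has a faithful $p\sim q$ with $\Safe(q)\subseteq\Safe(p)$.
\end{lem}

Note that $\sim$ is then also a congruence of $\N$, with the same action of letters on classes. In the proof, a transition is \emph{light} if its weight is below $x$, and a path is light if all of its transitions are.

\begin{proof}[Proof in the min case]
Obtain $\N$ by raising to $x$ the weight of each light transition that lies on no light cycle. This changes the value of no run. In $\N$, every finite light path can be extended to a light path back to its first state. The set $\Safe(p)$ consists of the words that have a light run from $p$.

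Given $q$, choose $p\sim q$ such that $\Safe(p)$ contains $\Safe(q)$ and is maximal for inclusion. Fix an optimal strategy $s$ from $p$ in $\N$. Call a finite, possibly empty, word a \emph{loop} if it labels a light path from $p$ to $p$. We claim that there is a loop $u$ such that, after reading $u$, the strategy $s$ takes only light transitions on every $v\in\Safe(p)$.

Otherwise, every loop can be extended to a longer loop on which $s$ takes one more weight of at least $x$. In the limit we obtain a word with a light run from $p$, on which $s$ has value at least $x$. This contradicts the optimality of $s$, and proves the claim.

Let $p'$ be the state that $s$ reaches on $u$. Then $p'\in[p]\cdot u=[p]$. The continuation $s'$ of $s$ is optimal from $p'$ in $\N$, and its runs on $\Safe(p)$ are light. So $\Safe(p)\subseteq\Safe(p')$, with equality by maximality.

For $v\in\Safe(p')$, the run of $s'$ is a run of $\Cut(\N)$ of value $f_{p'}(v)$. Since $f_{p'}\le g_{p'}$, this value is also $g_{p'}(v)$. On all other words, every run of $\Cut(\N)$ from $p'$ has value $\infty$. Hence $p'$ is faithful, and it is the state we need.
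\end{proof}

\begin{proof}[Proof in the max case]
We proceed in four steps.

\smallskip\noindent\emph{Ranks.}
A \emph{configuration} is a triple $(q;p_1,p_2)$ of equivalent states of $P$. A round of $G_2$ on $\E$ leads from a configuration to a configuration, or to $(\top;\top,\top)$. Eve wins from every configuration, since $q$ is \HD{} and the three states have the same function. By \eqref{eq:sup}, she has one positional strategy $s$ that wins from all of them.

For a configuration $c$, consider the finite plays from $c$ that agree with $s$ and in which Eve's transitions are all light. Let $r(c)$ be the largest number of rounds, in such a play, in which one of Adam's tokens takes weight $x$. This number is finite. Otherwise, such a round would lie on a cycle in which Eve's transitions are light, and Adam would defeat $s$ by repeating it.

Thus, in a round that agrees with $s$ and in which Eve's transition is light, $r$ does not increase, and it decreases if Adam takes weight $x$. Put
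\[
o(q)=\min\{r(q;p_1,p_2)\mid p_1\sim p_2\sim q\}.
\]

\smallskip\noindent\emph{Normalisation.}
Obtain $\E'$ from $\E$ by deleting the light transitions that increase $o$, and raising to $x$ the weight of the light transitions that decrease $o$. We show that $\E'$ is clean and has the same functions as $\E$.

A run of $\E'$ has the same value as the corresponding run of $\E$. Indeed, if the latter is eventually light, then $o$ is eventually non-increasing along it, so only finitely many of its weights are raised. It therefore suffices to give, from each $q\in P$, an optimal strategy in $\E$ that avoids the deleted transitions.

Eve plays $s$ against two virtual tokens. She places them so that the rank of the configuration is $o(q)$, and moves them by optimal strategies of $\E$. Whenever a round ends in a configuration $(q';p_1',p_2')$ of rank greater than $o(q')$, she \emph{restarts}: she places the virtual tokens anew so that the rank is $o(q')$, and starts their optimal strategies afresh.

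At the beginning of each round, the rank is then equal to $o$ of Eve's state. So her light transitions never increase $o$, and none of them is deleted. Moreover, a light transition that is followed by a restart decreases $o$.

If her run reaches $\top$, it is optimal. If it does not, the word has value at most $x$, so the run is optimal if it sees $x$ infinitely often. In the remaining case the run is eventually light, and there are finitely many restarts. After the last one, the virtual tokens attain the value of the word, and so does Eve, because $s$ is winning.

Now repeat the transformation, recomputing $s$, $r$ and $o$ each time, until the system no longer changes. This happens, since every change reduces the number of light transitions. Let $\N$ be the final system, and let $s,r,o$ refer to it. Every light transition of $\N$ preserves $o$.

\smallskip\noindent\emph{Winning in the cut.}
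For $q\in P$, choose $\alpha_1(q),\alpha_2(q)\sim q$ with $r(q;\alpha_1(q),\alpha_2(q))=o(q)$. Play $s$ from this configuration in $\N$. As long as Eve's transitions are light, $o$ of her state is constant, so the rank cannot drop below $o(q)$. Hence, in these rounds, Adam has only light transitions available.

It follows that $s$ wins $G_2(q;\alpha_1(q),\alpha_2(q))$ in $\Cut(\N)$. Indeed, either Eve reaches $\top$, or all three runs are light and form a play in $\N$ that agrees with $s$.

\smallskip\noindent\emph{Finding a faithful state.}
All games in this step are played in $\Cut(\N)$. Consider the graph on $P$ with the edges $q\to\alpha_1(q)$ and $q\to\alpha_2(q)$. Eve wins $G_1(q;q')$ for every edge $q\to q'$, by moving the missing token of Adam arbitrarily. She then also wins it when there is a nonempty path from $q$ to $q'$, by keeping a virtual token for each intermediate vertex.

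Given $q$, take $p$ in a bottom strongly connected component that is reachable from $q$. Then $p\sim q$, and there are nonempty paths to $p$ from $q$, from $\alpha_1(p)$ and from $\alpha_2(p)$.

Eve wins $G_2(p;p,p)$ as follows. For $i=1,2$, she moves a virtual token from $\alpha_i(p)$ against Adam's $i$th token, using her strategy in $G_1(\alpha_i(p);p)$. She moves her own token against the two virtual ones, using $s$. By Theorem~\ref{thm:BL}, $p$ is \HD{} in $\Cut(\N)$.

If $w\in\Safe(p)$, then all runs of $\N$ from $p$ on $w$ are light, so $g_p(w)=f_p(w)$. Thus $p$ is faithful. Finally, Eve wins $G_1(q;p)$, so $g_p\le g_q$, and $\Safe(q)\subseteq\Safe(p)$.
\end{proof}

We will use the lemma in the following form.

\begin{lem}\label{lem:suffix}
Let $\N$ be as in Lemma~\ref{lem:peel}. If $f_q(w)<x$, then there are a factorisation $w=uv$ and a faithful $p\in[q]\cdot u$ with $v\in\Safe(p)$.
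\end{lem}

\begin{proof}
By Lemma~\ref{lem:peel}, it suffices to find a factorisation $w=uv$, and a state $q'$ reachable from $q$ on $u$, with $v\in\Safe(q')$. In the min case, take a light suffix of a best run. In the max case, if there were no such state, every run on a prefix of $w$ could be extended along $w$ to see another weight of at least $x$. This would give $f_q(w)\ge x$.
\end{proof}

\subsection{From layers to resolvers}\label{sec:layers}

Fix an \HD{} automaton $\A$ with $n$ states, in the max or the min case. We define clean $x$-systems $\E_x$, with state sets $P_x\cup\{\top\}$ and congruences $\sim_x$, for $x=k,k-1,\dots,0$.

View $\A$ as a $k$-system by adding an isolated $\top$. Let $P_k$ be the set of \HD{} states of $\A$, let $\E_k=\A[P_k]$, and let $\sim_k$ be equality of functions.

Given $\E_x$ and $\sim_x$, with $x\ge1$, take $\N$ from Lemma~\ref{lem:peel}. Let $P_{x-1}$ be the set of faithful states $p$ with $g_p\not\equiv\infty$. This set is closed in $\Cut(\N)$. Indeed, let $p$ be faithful, and let $p'$ be an \HD{} $a$-successor of it with $g_{p'}=a^{-1}g_p\not\equiv\infty$. Then also $f_{p'}=a^{-1}f_p$, as $\N$ is clean, so $p'$ is faithful. Put
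\[
\E_{x-1}=\Cut(\N)[P_{x-1}],\qquad p\sim_{x-1}p'\iff p\sim_xp'\ \text{ and }\ g_p=g_{p'}.
\]
The system $\E_{x-1}$ is clean, and its inner transitions are transitions of $\E_x$. Hence $\sim_{x-1}$ is a congruence. In a $0$-system all functions are constantly $\infty$, so $P_0=\emptyset$.

The classes of $\sim_x$ are the \emph{nodes of level $x$}. Nodes of different levels are regarded as distinct. The \emph{children} of a node of level $x$ are the nodes of level $x-1$ that it contains. The nodes thus form a forest, whose roots have level $k$. Its leaves are pairwise disjoint nonempty sets of states of $\A$, so \emph{there are at most $n$ leaves}.

All states $q$ in a node $t$ have the same function $\A^q$, which we denote by $\A^t$. Letters act on the nodes of level $x$ as in $\E_x$.

\begin{lem}\label{lem:layers}
The forest has the following properties.
\begin{enumerate}
\item If $t$ is a root, then $t\cdot a$ is defined, and $\A^{t\cdot a}=a^{-1}\A^t$.
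\item If $c$ is a child of $t$ and $c\cdot a$ is defined, then $t\cdot a$ is defined, and $c\cdot a$ is a child of it.
\item If a node $t$ of level $x$ survives $w$, then $\A^t(w)\le x$. If moreover $\A^t(w)<x$, then there is a factorisation $w=uv$ such that some child of $t\cdot u$ survives $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) holds because $\E_k$ is clean and $\A$ never takes the value $\infty$. Item (2) holds because the inner transitions of $\E_{x-1}$ are transitions of $\E_x$.

For (3), let $q\in t$. The value of $w$ from $q$ in $\E_x$ is finite, and hence at most $x$. By faithfulness, it equals the value of $w$ from $q$ in each of $\E_{x+1},\dots,\E_k$, so it is $\A^t(w)$. If it is below $x$, then Lemma~\ref{lem:suffix} gives $w=uv$ and a state $p\in P_{x-1}\cap(t\cdot u)$ from which $v$ has a finite value in $\E_{x-1}$. The $\sim_{x-1}$-class of $p$ is the required child.
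\end{proof}

We now merge all the levels into one automaton.

\begin{defi}[Branch automaton]
The states of the \emph{branch automaton} $\B$ are the paths $(t_k,t_{k-1},\dots,t_j)$ from a root to a leaf, so there are at most $n$ of them. The initial state is any branch whose root contains $\iota$.

Given a branch and a letter $a$, let $x\in[j..k]$ be least such that $t_x\cdot a$ is defined. There is an $a$-transition of weight $x$ to every branch that begins with $(t_k\cdot a,\dots,t_x\cdot a)$.
\end{defi}

By Lemma~\ref{lem:layers}(1) and (2), $\B$ is well defined and total. The next lemma resolves its nondeterminism by a breakpoint construction \cite{MH84} on each level. The sets used on different levels are disjoint, which makes the bound independent of $k$.

\begin{lem}\label{lem:branch}
In both the max and the min case:
\begin{enumerate}
\item Every run of $\B$ on a word $w$ has value at least $\A(w)$.
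\item There is a deterministic automaton $\D$ with at most $n2^{n-1}$ states, each consisting of a branch and some additional data, whose run on every word $w$ projects to a run of $\B$ with the same weights and of value $\A(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider a run of value $x$. Write $w=uv$ so that the weights after $u$ are at most $x$. From then on, the branch always has a node $t_x$ of level $x$, and each letter $a$ replaces it by $t_x\cdot a$. So the node $t_x$ reached after $u$ survives $v$. By Lemma~\ref{lem:layers}(1) and (3), $\A(w)=\A^{t_x}(v)\le x$.

(2) A state of $\D$ is a branch $(t_k,\dots,t_j)$ together with \emph{waiting sets} $W_y$, for $y\in[j..k]$. The set $W_y$ consists of children of $t_y$ that are not on the branch; in particular, $W_j=\emptyset$. Initially, all waiting sets are empty. For a given branch, the nodes that may be waiting are pairwise disjoint sets of states, and they are disjoint from $t_j$. There are at most $n-1$ of them, so $\D$ has at most $n2^{n-1}$ states.

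Write $W\cdot a$ for the set of nodes $c\cdot a$, with $c\in W$, that are defined. On a letter $a$ on which the branch has weight $x$, the automaton $\D$ takes weight $x$ and does the following.
\begin{itemize}
\item It replaces $t_y$ by $t_y\cdot a$, for all $y\ge x$.
\item For $y>x$, it replaces $W_y$ by $W_y\cdot a$, without the new $t_{y-1}$.
\item It sets $U=W_x\cdot a$. If this set is empty, it \emph{refills} $U$ with all children of the new $t_x$.
\item If $U$ is still empty, the new branch ends at level $x$. Otherwise, the new $t_{x-1}$ is an element of $U$, the new $W_x$ is the rest of $U$, and the branch is continued down to a leaf with empty waiting sets.
\end{itemize}
All choices are made according to a fixed order on the nodes.

Let $x$ be the value of the run on $w$. By (1), it remains to refute $\A(w)<x$, so suppose that this holds. As in (1), from some point on all weights are at most $x$, and $t_x$ survives the rest of the word. By Lemma~\ref{lem:layers}(3), at some later point a child $c$ of $t_x$ survives the rest of the word. We write $c$ also for its successive images. By Lemma~\ref{lem:layers}(2), each of them is a child of the current $t_x$.

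If ever $c=t_{x-1}$, then all later weights are below $x$. So this never happens. Except at refills, $|W_x|$ does not increase, and it decreases at every transition of weight $x$. Hence there are infinitely many refills on level $x$. But after a refill we have $c\in W_x$, and $c$ then stays in $W_x$ forever. So $W_x\cdot a$ is never empty again, a contradiction.
\end{proof}

We can now prove the second main result.

\begin{thm}\label{thm:memory}
Let $\A$ be an \HD{} automaton with $n$ states and any number of weights.
\begin{enumerate}
\item If $\A$ is a $\LimSup$ automaton, it has a resolver with memory at most $n$. It is equivalent to a deterministic $\LimSup$ automaton with at most $n^2$ states.
\item If $\A$ is a $\LimInf$ automaton, it has a resolver with memory at most $n2^{n-1}$. It is equivalent to a deterministic $\LimInf$ automaton with at most $n2^{n-1}$ states.
\end{enumerate}
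\end{thm}

\begin{proof}
(1) Consider the game on $\A\times\B$ in which Adam chooses letters, and Eve chooses the transitions of \emph{both} automata. She wins if the value of her run of $\A$ is at least that of her run of $\B$. Using a resolver in $\A$ and Lemma~\ref{lem:branch}(2) in $\B$, she can make both values equal to $\A(w)$, so she wins.

By \eqref{eq:sup} this is a parity game, so she has a positional winning strategy. By Lemma~\ref{lem:branch}(1), the run of $\A$ that this strategy builds on $w$ has value at least $\A(w)$. The strategy is therefore a resolver, whose memory states are the states of $\B$. Its product with $\A$ has at most $n^2$ states.

(2) After undoing the reversal of the weights, $\D$ is a deterministic $\LimInf$ automaton equivalent to $\A$.

For the resolver, we stay in the min case. Consider the game on $\A\times\B$ in which Adam chooses a letter and a transition of $\B$, and Eve answers with a transition of $\A$. She wins if the value of her run is at most that of his. By Lemma~\ref{lem:branch}(1), she wins by following a resolver, so she has a positional winning strategy. Playing it against the run of $\B$ supplied by $\D$ is a resolver, whose memory states are the states of $\D$.
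\end{proof}

All steps of the construction amount to solving parity games.

\begin{prop}\label{prop:effective}
The resolver and the deterministic automaton of Theorem~\ref{thm:memory}(1) can be computed in polynomial time. The resolver of Theorem~\ref{thm:memory}(2) can be executed in polynomial time per letter, after polynomial-time preprocessing.
\end{prop}

\begin{proof}
The two games on $\A\times\B$ have polynomial size, and a transition of $\D$ is computed from the forest in polynomial time. By Theorem~\ref{thm:parity}, it suffices to compute the forest by solving polynomially many parity games of polynomial size.

Whether a state of a system is \HD{} is decided by Theorem~\ref{thm:main}. For an \HD{} state $q$, the function $f_q$ is everywhere at least as good as $f_p$ if and only if Eve wins $G_1(q;p)$, with the comparison reversed in the min case. This is a parity game. It decides equality of functions among \HD{} states, including $\top$.

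An \HD{} $a$-successor $q'$ of $q$ satisfies $f_{q'}=a^{-1}f_q$ exactly when its function is at least as good as that of every $a$-successor of $q$. Such a $q'$ exists whenever $q$ is \HD. So the construction of Lemma~\ref{lem:clean} is effective.

In Lemma~\ref{lem:peel}, the min case only inspects cycles, and the max case solves at most $|\A|+1$ parity games.

It remains to find the faithful states. In the max case, they are the states of $P$ that are \HD{} in $\Cut(\N)$. In the min case, let $H$ be the set of all \HD{} states $p$ of $\Cut(\N)$ with $g_p\not\equiv\infty$, and let $\C=\Cut(\N)[H]$. Consider the one-token game from $(p;p)$, with Eve's token in $\C$ and Adam's in $\N$. Eve wins it if she reaches $\top$, or if her value is at most his. As $\C$ is clean, she reaches $\top$ exactly on the words outside $\Safe(p)$. Hence she wins this parity game if and only if $g_p\le f_p$ on $\Safe(p)$, that is, if and only if $p$ is faithful.
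\end{proof}

\subsection{Lower bounds}\label{sec:lower}

The memory bounds of Theorem~\ref{thm:memory} are nearly attained with only two weights. Our first example is a relative of the B\"uchi automaton of \cite{BKKS13} that is \HD{} but not determinisable by pruning.

\begin{prop}
For every $n\ge4$, there is an \HD{} B\"uchi automaton with $n$ states all of whose resolvers need memory at least $n-3$.
\end{prop}

\begin{proof}
Let $m=n-2$. Put $\beta(j)=1$ if $m$ divides $j$, and $\beta(j)=0$ otherwise. The alphabet is $\{\#,0,1\}$. The states are the residues modulo $m$ and two \emph{guessing} states $\mathsf g_0,\mathsf g_1$, of which $\mathsf g_1$ is initial. The transitions are as follows.
\begin{itemize}
\item A residue $j$ goes to $j+1$ on $\#$, and to the residue $0$ on either bit.
\item The state $\mathsf g_b$ goes to the residue $0$ on the bit $b$, and to both guessing states on the other two letters.
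\end{itemize}
The transition from a residue $j$ on the bit $\beta(j)$ has weight $2$, and all others have weight $1$.

Split a word into blocks $\#^jb$, and call a block \emph{correct} if $b=\beta(j)$. A run that stays in the guessing states has value $1$. Any other run has value $2$ exactly when infinitely many blocks are correct. While guessing, Eve can arrange to be in $\mathsf g_{\beta(j)}$ after the prefix $\#^j$ of each block. She then leaves the guessing states on the first correct block, so this strategy is a resolver.

Now take any resolver. There is a finite sequence $u$ of blocks such that, for all $j\ge0$, the resolver is in $\mathsf g_{\beta(j)}$ after $u\#^j$. Otherwise, Adam could forever append correct blocks that keep it in the guessing states.

For each $j\in[1..m-1]$, the resolver is in $\mathsf g_0$ after $u\#^j$, and it first returns to $\mathsf g_1$ after exactly $m-j$ further letters $\#$. So its memory states after these $m-1=n-3$ words are distinct.
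\end{proof}

The second example is a variant of the language of Kuperberg and Skrzypczak \cite{KS15}. Their lower bound, which also holds for deterministic parity automata, is roughly $2^{n/2}$ for $n$ states. A majority argument gives the base $2$ that we need.

\begin{prop}
For every $n\ge2$, there is an \HD{} coB\"uchi automaton with $n$ states such that every equivalent deterministic $\LimInf$ automaton has at least $\binom n{\lfloor n/2\rfloor}$ states. All of its resolvers therefore need memory at least $\frac1n\binom n{\lfloor n/2\rfloor}$.
\end{prop}

\begin{proof}
The states are $[1..n]$, and any one of them is initial. The letters are the transpositions $\tau$ of $[1..n]$, and letters $\kappa_1,\dots,\kappa_n$. The transitions are
\[
i\xrightarrow{\tau:2}\tau(i),\qquad i\xrightarrow{\kappa_j:2}i\ \text{ for }j\ne i,\qquad i\xrightarrow{\kappa_i:1}j\ \text{ for all }j.
\]
Call a maximal path of weight-$2$ transitions along a word a \emph{thread}. At all times there is one thread in each state. The letter $\kappa_i$ ends the thread in $i$ and starts a new one there. A word has value $2$ if and only if it has an infinite thread. Moving to an oldest living thread whenever the current one ends is a resolver.

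Let $\D$ be an equivalent deterministic automaton, all of whose states are reachable. Call its transitions of weight below $2$ \emph{bad}. For a state $d$ of $\D$ and $i\in[1..n]$, let $r_d(i)$ be the largest number of bad transitions that $\D$ takes from $d$ on a finite word that does not end the thread in $i$. This number is finite, as otherwise pumping would give a word with an infinite thread and infinitely many bad transitions.

If a word leads $\D$ from $d$ to $d'$, and carries the thread in $i$ to $i'$, then
\begin{equation}\label{eq:rank}
r_{d'}(i')\le r_d(i),\quad\text{strictly if a bad transition is taken.}
\end{equation}

Call $d$ \emph{stable} if it lies in a bottom strongly connected component of $\D$ restricted to transpositions. By \eqref{eq:rank}, the sum $\sum_ir_d(i)$ is constant on such a component. So within it, a transposition merely swaps two entries of the vector $r_d$. Hence, for stable $d$, every rearrangement of $r_d$ is the vector of some state of $\D$.

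Suppose that for every stable $d$, some value $v(d)$ occurs in $r_d$ more than $\lceil n/2\rceil$ times. From a stable state, play $\kappa_1,\dots,\kappa_n$ cyclically forever. After each of these letters, play a sequence of transpositions that ends in a stable state and whose product is the identity. This is possible because the set of stable states is reachable by transpositions and closed under them. All threads end, so $\D$ takes infinitely many bad transitions.

Let $d,d'$ be the stable states before and after the step that begins with $\kappa_j$. Their majority sets share at least two indices, so they share some $i\ne j$. By \eqref{eq:rank}, $v(d')\le v(d)$, strictly if the step contains a bad transition. This gives an infinite descent in the natural numbers, a contradiction.

So for some stable $d$, the multiplicities $m_1,m_2,\dots$ of the values in $r_d$ are all at most $\lceil n/2\rceil$. Moving a unit from one multiplicity to another that is at least as large only increases $\prod_lm_l!$. This product is therefore at most $\lceil n/2\rceil!\,\lfloor n/2\rfloor!$, and $r_d$ has at least $\binom n{\lfloor n/2\rfloor}$ rearrangements.
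\end{proof}

\section{Conclusions}

For $\LimInf$ and $\LimSup$ automata, deciding history-determinism is the same problem as solving parity games, with each additional weight corresponding to two additional priorities. The memory of resolvers, in contrast, hardly depends on the number of weights: the worst case is nearly reached by B\"uchi and coB\"uchi automata.

Small gaps remain between our memory bounds: an additive $3$ for $\LimSup$ automata, and a polynomial factor for $\LimInf$ automata. We have not addressed limit-average automata, or discounted-sum automata with several discount factors, about which \cite{BL23} also asks.

The flag game is defined for every value function. Its equivalence with the $2$-token game used only that there are finitely many values, and that each threshold can be tested online by a B\"uchi or coB\"uchi condition. It may therefore help in other settings where the expensive part of the $2$-token game is taking the better of Adam's two runs.

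\end{document}
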